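\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\mathop {\rm Re}\nolimits}
\renewcommand{\Im}{\mathop {\rm Im}\nolimits}
\newcommand{\tr}{\mathop {\rm tr}\nolimits}
\newcommand{\conv}{\mathop {\rm conv}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Numerical ranges on separable Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a subset $\Omega$ of the plane realizable if it is the numerical range of a bounded operator on a separable Hilbert space. We characterize the realizable sets by an inequality for normal matrices with eigenvalues on the polar curve of $\Omega$. As a consequence, a bounded convex set whose boundary has positive and Dini continuous curvature is realizable if and only if it is an $F_\sigma$ set. This extends a theorem of Radjabalipour and Radjavi about arcs of conics. Examples show that no weaker modulus of continuity will do, and that a strictly convex compact set with $C^\infty$ boundary need not be realizable.
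\end{abstract}

\section{Introduction and statement of the results}
The numerical range of a bounded operator $T$ on a complex Hilbert space $H$ is
\begin{equation*}
W(T)=\{\langle Tu,u\rangle\,: u\in H,\ \|u\|=1\}.
\end{equation*}
It is bounded and, by the Toeplitz--Hausdorff theorem, convex. If $H$ may be arbitrarily large, nothing more can be said: a nonempty bounded convex set $\Omega$ is the numerical range of the diagonal operator whose eigenvalues are the points of $\Omega$. We call $\Omega$ \emph{realizable} if $\Omega=W(T)$ with $H$ separable. Which sets are realizable?

This question goes back to the 1970s. A counting argument shows that some bounded convex sets are not realizable \cite{pollack}. Radjabalipour and Radjavi \cite{rara} proved that $\Omega$ is realizable if $\Omega\cap\partial\Omega$ is a countable union of points and arcs of conics. Agler \cite{agler} showed that realizable sets are Borel sets, and studied the numerical ranges of compact operators. Helton and Spitkovsky \cite{hesp} described the numerical ranges of matrices. Accounts of the subject are given in \cite{muto,wuga}. To our knowledge, no description of the realizable sets has been found so far. We give one in Theorem \ref{thm:3}.\medskip

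Our criterion is in the spirit of the work of Badea and Crouzeix \cite{bacr} on a quantitative form of a rigidity theorem of Stampfli. To keep the numerical range of a perturbed unitary matrix inside a polygon, they test one supporting line and multiply the coordinates by sine weights. This removes the double zero at the point of contact and leaves a fixed positive form plus a small remainder. A similar factorization holds for all the supporting lines of a convex curve, and we choose the inner product so that it absorbs all the remainders at once. Realizability then turns out to be equivalent to a quantitative rigidity property.

Points and intervals are realized by diagonal operators, so from now on $\Omega$ is bounded, convex, and has nonempty interior. A point of $\partial\Omega$ is a \emph{Dini point} if, near this point, $\partial\Omega$ is a $C^2$ curve whose curvature is positive and has a modulus of continuity $\omega$ with
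\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}
We begin with the sets for which the answer is purely topological.

\begin{theorem}\label{thm:1}
Assume that all but countably many of the extreme points of $\overline\Omega$ which belong to $\Omega$ are Dini points. Then $\Omega$ is realizable if and only if it is an $F_\sigma$ set.
\end{theorem}

The new part is the sufficiency. It contains the theorem of \cite{rara}, and it has the following consequence.

\begin{corollary}\label{cor:1}
A compact convex set is realizable if its boundary is of class $C^{2,\alpha}$ for some $\alpha>0$ and its curvature has at most countably many zeros.
\end{corollary}

Next we show that condition \eqref{dini} is optimal, and that the zeros of the curvature cannot be ignored.

\begin{theorem}\label{thm:2}
{\rm(a)} Let $\omega$ be a concave modulus of continuity for which \eqref{dini} fails. There is a non-realizable compact convex set with $C^2$ boundary whose curvature is positive and has modulus of continuity $O(\omega)$.

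{\rm(b)} There is a non-realizable strictly convex compact set with $C^\infty$ boundary.
\end{theorem}

We turn to an arbitrary $\Omega$. After a translation, $0$ is an interior point of $\Omega$. Put
\begin{equation*}
\ell_y(z)=1-\Re(\bar yz),\qquad \Gamma=\{y\in\C\,:\min_{\overline\Omega}\ell_y=0\}.
\end{equation*}
The \emph{polar curve} $\Gamma$ is a closed convex curve around $0$ which parametrizes the supporting lines of $\Omega$. A point $z\in\partial\Omega$ is \emph{regular} if it lies on only one supporting line, and this line contains no other point of $\overline\Omega$. We then write $z^\circ$ for the corresponding point of $\Gamma$. The other boundary points form countably many corners and segments.

A set $X$ of regular points is \emph{stable} if there is a constant $M$ such that
\begin{equation}\label{stable}
\|BV-VN\|^2\leq M\,\|V^*BV-N\|
\end{equation}
for all normal matrices $B$, $N$ and all isometric matrices $V$, of any compatible sizes, with
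\begin{equation*}
\sigma(B)\subset\Gamma,\qquad \sigma(N)\subset\{z^\circ: z\in X\}.
\end{equation*}
For the unit disk, $B$ and $N$ are unitary and $(BV{-}VN)^*(BV{-}VN)=2\Re\big(N^*(N{-}V^*BV)\big)$. So the whole circle is stable, with $M=2$. The following is our main result.

\begin{theorem}\label{thm:3}
The set $\Omega$ is realizable if and only if the regular points which belong to $\Omega$ are covered, with at most countably many exceptions, by a sequence of stable sets $X_n$ with $\overline{X_n}\subset\Omega$.
\end{theorem}

\begin{corollary}\label{cor:2}
Let $\Omega$ be an $F_\sigma$ set. Assume that some realizable subset of $\overline\Omega$ contains all but countably many of the regular points which belong to $\Omega$. Then $\Omega$ is realizable.
\end{corollary}

Like Pick's interpolation criterion, stability is a family of conditions on finite matrices, of all sizes. We do not claim to reduce it to a pointwise geometric test in general. Theorems \ref{thm:1} and \ref{thm:2} show how far smoothness alone decides the question.\medskip

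Theorem \ref{thm:3} and Corollary \ref{cor:2} are proved in Section 2. Section 3 deduces Theorem \ref{thm:1}, and the examples of Theorem \ref{thm:2} are constructed in Section 4.

Several other ideas are borrowed. The qualitative counterpart of \eqref{stable}, that $V^*BV=N$ forces $BV=VN$ even in infinite dimension when $\Gamma$ is strictly convex, comes from the hyperrigidity theorems of Brown \cite{brown} and Scherer \cite{sch1}. Kernels built from the null vectors of a pencil, and their entrywise inverses, were used by Scherer \cite{sch2} to prove hyperrigidity for spectrahedra. Kernels of the form $1/(1-r)$ are familiar from Pick interpolation \cite{agmc}, and matrices of second divided differences go back to Kraus \cite{kraus}. Lemma \ref{lem:dini} is in the spirit of \cite{abf,peller} and relies on Dyn'kin's pseudoanalytic extension \cite{dynkin}.

\section{Proof of Theorem \ref{thm:3} about realizable sets}
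Write $T=T_1+iT_2$ with $T_1$, $T_2$ self-adjoint. To a real affine function $q(z)=\alpha_0+\alpha_1\Re z+\alpha_2\Im z$ we associate $q(T)=\alpha_0I+\alpha_1T_1+\alpha_2T_2$. Then $W(T)\subset\overline\Omega$ if and only if $\ell_y(T)\geq0$ for all $y\in\Gamma$. In this case, for a regular point $z$ and a unit vector $u$,
\begin{equation}\label{null}
\langle Tu,u\rangle=z\quad\Longleftrightarrow\quad \ell_{z^\circ}(T)u=0 .
\end{equation}
We use two elementary facts about convex sets in the plane. Such a set contains all countable convex combinations of its points, so the numerical range of a countable direct sum is the convex hull of the numerical ranges of the summands. Also, the extreme points of $\overline\Omega$ form a closed set. In particular, every limit of regular points is an extreme point.

The theorem rests on two lemmas, whose proofs occupy the subsections below.

\begin{lemma}\label{lem:nec}
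Assume that $H$ is separable and $W(T)\subset\overline\Omega$. Then the regular points in $W(T)$ are covered, with at most countably many exceptions, by a sequence of stable sets whose closures lie in $W(T)$.
\end{lemma}

\begin{lemma}\label{lem:suf}
If $X$ is a nonempty stable set, there is an operator $T$ on a separable space such that
$X\subset W(T)\subset{\rm int}\,\Omega\cup\conv\overline X$.
\end{lemma}

Lemma \ref{lem:nec} with $W(T)=\Omega$ gives the necessity in Theorem \ref{thm:3}. Conversely, let the sets $X_n$ be given. Lemma \ref{lem:suf} provides operators with numerical ranges between $X_n$ and $\Omega$, and their norms are at most $2\sup_\Omega|z|$. Choose a countable subset of $\Omega$ which contains
\begin{itemize}
\item a dense subset of the interior of $\Omega$;
\item the exceptional regular points, and the corners which belong to $\Omega$;
\item for each maximal segment $J\subset\partial\Omega$, a set with convex hull $J\cap\Omega$.
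\end{itemize}
The direct sum of the above operators and of the diagonal operator with these eigenvalues has numerical range $\Omega$. This proves Theorem \ref{thm:3}.

For Corollary \ref{cor:2}, write $\Omega$ as a union of compact sets $K_m$, and apply Lemma \ref{lem:nec} to the given realizable subset. If $X_n$ are the resulting stable sets, then the sets $X_n\cap K_m$ are stable and have their closures in $\Omega$. So Theorem \ref{thm:3} applies.

\subsection{Proof of Lemma \ref{lem:nec}.}
For each regular $z\in W(T)$, choose a unit vector $u_z$ satisfying \eqref{null}. Then $u_z$ lies in the span of $T_1u_z$ and $T_2u_z$. If these two vectors are linearly dependent, $u_z$ is a common eigenvector of $T_1$ and $T_2$. Such eigenvectors are orthogonal for distinct $z$, so this happens for at most countably many $z$.

Given $m\geq1$ and two vectors $\xi_1,\xi_2$ from a countable dense subset of the unit sphere, let $X$ be the set of regular $z\in W(T)$ for which
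\begin{equation}\label{det}
\big|\det\big(\langle T_pu_z,\xi_{p'}\rangle\big)_{p,p'=1,2}\big|\geq 1/m .
\end{equation}
These countably many sets cover the remaining points. We fix one of them.\medskip

We first check that $\overline X\subset W(T)$. Let $z_n\in X$ tend to $z$. Passing to a subsequence, $u_{z_n}$ tends weakly to a vector $u$, and $u\neq0$ by \eqref{det}. Since
\begin{equation*}
z_n=\langle Tu,u\rangle+\langle T(u_{z_n}{-}u),u_{z_n}{-}u\rangle+o(1),\qquad \|u_{z_n}{-}u\|^2\to1-\|u\|^2,
\end{equation*}
we have $z=\|u\|^2z'+(1{-}\|u\|^2)z''$ with $z'\in W(T)$ and $z''\in\overline\Omega$. As $z$ is an extreme point, $z=z'$.\medskip

Now let $B$, $N$, $V$ be as in \eqref{stable}, and put $\varepsilon=\|V^*BV{-}N\|$. We may assume that $N={\rm diag}(z_1^\circ,\dots,z_n^\circ)$ with $z_j\in X$. For a square matrix $Y=Y_1+iY_2$ with $Y_1$, $Y_2$ Hermitian, set
\begin{equation*}
L(Y)=I\otimes I-Y_1\otimes T_1-Y_2\otimes T_2 .
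\end{equation*}
Then $0\leq L(B)\leq c$, where $c=\max_{y\in\Gamma}\|\ell_y(T)\|$. The isometry $U:\C^n\to\C^n\otimes H$ given by $Ue_j=e_j\otimes u_{z_j}$ satisfies $L(N)U=0$. Using $L(B)^2\leq cL(B)$, we get
\begin{equation*}
\|L(B)(V\otimes I)U\|^2\leq c\,\big\|U^*\big(L(V^*BV)-L(N)\big)U\big\|\leq 2c\,\|T\|\,\varepsilon .
\end{equation*}
On the other hand, with $D_p=B_pV-VN_p$,
\begin{equation*}
L(B)(V\otimes I)U=-(D_1\otimes T_1+D_2\otimes T_2)U .
\end{equation*}
Let $G_{pp'}$ be the diagonal matrix with entries $\langle T_pu_{z_j},\xi_{p'}\rangle$. Pairing the second tensor factor with $\xi_{p'}$ gives
\begin{equation*}
\|D_1G_{1p'}+D_2G_{2p'}\|\leq(2c\,\|T\|\,\varepsilon)^{1/2},\qquad p'=1,2 .
\end{equation*}
The matrices $G_{pp'}$ commute and have norms at most $\|T\|$. Cramer's rule and \eqref{det} therefore yield $\|D_p\|\leq2m\|T\|(2c\|T\|\varepsilon)^{1/2}$. Since $BV-VN=D_1+iD_2$, the set $X$ is stable.\qed

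\subsection{The kernels associated with a stable set.}
For a Hermitian kernel $k$ on a set $X$ and a finitely supported function $c$ on $X$, we write
\begin{equation*}
k\{c\}=\sum_{z,z'}c(z)\overline{c(z')}\,k(z,z') .
\end{equation*}
The notation $k\succeq k'$ means that $k\{c\}\geq k'\{c\}$ for all $c$. A number stands for a constant kernel, and $f\otimes f$ is the kernel $f(z)\overline{f(z')}$. Products of kernels are pointwise. By Schur's theorem, multiplication by a kernel $\succeq0$ preserves the order. In particular, if $r\succeq0$ and $r(z,z)\leq\frac12$ for all $z$, then
\begin{equation}\label{geom}
b=\frac1{1-r}=\sum_{n\geq0}r^n\qquad\hbox{satisfies}\qquad b\succeq1,\quad rb=b-1\preceq b .
\end{equation}

\begin{lemma}\label{lem:ker}
Let $X$ be stable, and put $f_y(z)=y-z^\circ$. There are a constant $M_1$ and a real linear map $q\mapsto k[q]$, from affine functions to Hermitian kernels on $X$, such that for all $y\in\Gamma$ and $z\in X$
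\begin{equation}\label{ker}
k[\ell_y]\succeq f_y\otimes f_y,\qquad k[\ell_{z^\circ}](z,z)=0,
\end{equation}
and $k[1](z,z)\leq M_1$.
\end{lemma}

Before the proof, we record three consequences of \eqref{ker}. Put $a=k[1]$, and choose $y_1,y_2\in\Gamma$ and $0<\alpha<1$ with $\alpha y_1+(1{-}\alpha)y_2=0$. Then $1=\alpha\ell_{y_1}+(1{-}\alpha)\ell_{y_2}$, so
\begin{equation}\label{lower}
a\succeq\gamma+z^\circ\overline{z'^\circ}\succeq\gamma,\qquad\hbox{where }\ \gamma=\alpha|y_1|^2+(1{-}\alpha)|y_2|^2>0 .
\end{equation}
An affine function which is nonnegative on $\overline\Omega$ is a nonnegative combination of $1$ and of some $\ell_y$, $y\in\Gamma$. Hence
\begin{equation}\label{pos}
k[q]\succeq0\ \hbox{ if }q\geq0\hbox{ on }\overline\Omega,\qquad\hbox{and}\qquad \pm k[q]\preceq\max_{\overline\Omega}|q|\;a\ \hbox{ for all }q .
\end{equation}
It follows that $q\mapsto k[q](z,z)/a(z,z)$ is the evaluation at some point of $\overline\Omega$. This point is a zero of $\ell_{z^\circ}$, so it is $z$:
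\begin{equation}\label{diag}
k[q](z,z)=q(z)\,a(z,z).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:ker}]
Let $R=\max_\Gamma|y|$ and $M_1=MR+1$. By \eqref{pos}, the entries of $k[q]$ will be bounded by $M_1\max_{\overline\Omega}|q|$. By Tychonoff's theorem it is thus enough to treat a finite set $X=\{z_1,\dots,z_n\}$.

Let $N={\rm diag}(z_1^\circ,\dots,z_n^\circ)$. Fix numbers $\mu_j>0$ with sum $1$, and put $\eta=(\sqrt{\mu_j})_j$ and $\varphi_y=(yI-N)\eta$. Consider a finitely supported family $Q=(Q_y)_{y\in\Gamma}$ of positive semidefinite $n\times n$ matrices, and set
\begin{equation*}
S_0=\sum_y Q_y-I,\qquad S_1=N-\sum_y yQ_y .
\end{equation*}
We claim that
\begin{equation}\label{povm}
\sum_y\langle Q_y\varphi_y,\varphi_y\rangle\leq M\|S_1\|+3MR\,\|S_0\| .
\end{equation}
If $S_0=0$, this follows from \eqref{stable} with $B=\bigoplus_y yI$ and $Vx=(Q_y^{1/2}x)_y$, since the left side is $\|(BV{-}VN)\eta\|^2$. In general, let $\delta=\|S_0\|$. We add $\delta I-S_0\geq0$ to one of the matrices $Q_y$, and divide the family by $1{+}\delta$. The new family $Q'$ has sum $I$, it satisfies $Q\leq(1{+}\delta)Q'$, and
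$(1{+}\delta)\|N-\sum yQ'_y\|\leq\|S_1\|+3R\delta$. So \eqref{povm} follows from the first case.

The right side of \eqref{povm} is the maximum of $\tr YS_0+\Re\tr Z^*S_1$ over the compact convex set of pairs $(Y,Z)$ with $Y=Y^*$ and trace norms $\|Y\|_1\leq3MR$, $\|Z\|_1\leq M$. Both this expression and the left side of \eqref{povm} are affine in $Q$. By the minimax theorem for separately affine functions on a product of two convex sets, one of them compact \cite{sion}, a single pair $(Y,Z)$ works for every $Q$. With $G_y=Y-\frac12(yZ^*+\bar yZ)$, this reads
\begin{equation*}
\sum_y\tr\big(Q_y(G_y-\varphi_y\varphi_y^*)\big)\geq\tr Y-\Re\tr Z^*N .
\end{equation*}
Taking $Q$ large gives $G_y\geq\varphi_y\varphi_y^*$ for all $y\in\Gamma$. Taking $Q=0$ gives $\tr Y\leq\Re\tr Z^*N\leq MR$. The nonnegative numbers $(G_{z_j^\circ})_{jj}$ have sum $\tr Y-\Re\tr Z^*N\leq0$, so they all vanish. Therefore the linear map determined by
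\begin{equation*}
k[\ell_y](z_i,z_j)=\frac{(G_y)_{ij}}{\sqrt{\mu_i\mu_j}},\qquad y\in\C,
\end{equation*}
satisfies \eqref{ker} and $\sum_j\mu_jk[1](z_j,z_j)\leq MR$.

It remains to remove the weights. As $k$ runs through the maps satisfying \eqref{ker}, the vectors $d=(k[1](z_j,z_j))_j$ form a convex subset of $\R_+^n$. Suppose that it misses the open convex set $\{\max_jd_j<M_1\}$. By separation there is a probability vector $\mu$ with $\sum\mu_jd_j\geq M_1$ for all these $d$. Replacing $\mu_j$ by $(1{-}\varepsilon)\mu_j+\varepsilon/n$, with $\varepsilon>0$ small, contradicts the preceding paragraph.
\end{proof}

\subsection{Proof of Lemma \ref{lem:suf}.}
The kernels $k[q]$ already define an operator with numerical range between $X$ and $\overline\Omega$, but this numerical range may contain unwanted boundary points. We remove them by multiplying all the kernels by a suitable $b$. A function $\chi$ on $\C$ will also be viewed as the function $z\mapsto\chi(z^\circ)$ on $X$.

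Consider the maximal segments of $\partial\Omega$ which have exactly one endpoint in $\overline X$. If there are any, list them as $J_1,J_2,\dots$, each one being repeated infinitely often. Let $J=J_j$ lie on the line $\ell_y=0$, and let $z_J$ be its endpoint in $\overline X$. Fix an affine function $\lambda_J$ which vanishes at $z_J$ and is positive on the rest of $J$. By compactness, for $A_j$ large enough,
\begin{equation*}
q_j=\lambda_J+4^{-j}+A_j\ell_y\geq0\quad\hbox{on }\overline\Omega .
\end{equation*}
If $z\in X$ and $z^\circ\to y$, then $z\to z_J$, because $J\cap\overline X=\{z_J\}$. So there is $\chi_j\in C_c^\infty(\C)$, with values in $[0,1]$ and equal to $1$ near $y$, such that $q_j(z)\leq2\cdot4^{-j}$ whenever $z\in X$ and $\chi_j(z^\circ)\neq0$. By \eqref{pos} and \eqref{diag}, the kernel $p_j=(\chi_j\otimes\chi_j)\,k[q_j]$ satisfies $p_j\succeq0$ and $p_j(z,z)\leq2M_14^{-j}$.

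Put $e(z,z')=\exp(-|z^\circ-z'^\circ|)$. The Fourier transform of $e^{-|x|}$ on $\R^2$ is a positive multiple of $(1+|\xi|^2)^{-3/2}$. Hence $e\succeq0$ and, by the Cauchy--Schwarz inequality, every $\varphi\in C_c^\infty(\C)$ satisfies $\varphi\otimes\varphi\preceq c_\varphi e$ for some constant $c_\varphi$. We define
\begin{equation*}
r=\theta\Big(a+e+\sum_j2^jp_j\Big),\qquad\theta=\frac1{6M_1+2},\qquad b=\frac1{1-r}.
\end{equation*}
Then $r(z,z)\leq\frac12$, and \eqref{geom} and \eqref{lower} give
\begin{equation}\label{dom}
\gamma b\preceq ab\preceq\theta^{-1}b,\qquad p_jb\preceq2^{-j}\theta^{-1}b,\qquad(\varphi\otimes\varphi)b\preceq c_\varphi\theta^{-1}b .
\end{equation}
Let $H$ be the Hilbert space, possibly non-separable, spanned by vectors $u_z$ with $\langle u_z,u_{z'}\rangle=(ab)(z,z')$. By \eqref{pos}, there is a bounded operator $T$ on $H$ such that
\begin{equation*}
\langle q(T)u_z,u_{z'}\rangle=(k[q]\,b)(z,z')\quad\hbox{for all affine }q .
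\end{equation*}
By \eqref{ker}, we have $W(T)\subset\overline\Omega$ and $\ell_{z^\circ}(T)u_z=0$.\medskip

We show that every $\zeta\in W(T)\cap\partial\Omega$ belongs to $\conv\overline X$. Write $\zeta=\langle Tv,v\rangle$, where $v$ is a limit of unit vectors $\sum_zc_n(z)u_z$ with $c_n$ finitely supported. Choose $y\in\Gamma$ with $\ell_y(\zeta)=0$. Then
\begin{equation*}
b\{f_yc_n\}\leq(k[\ell_y]\,b)\{c_n\}\to\ell_y(\zeta)=0 .
\end{equation*}
Let $\chi\in C_c^\infty(\C)$ be equal to $1$ near $y$. On $X$ we have $1-\chi=\varphi f_y$ for some $\varphi\in C_c^\infty(\C)$. By \eqref{dom}, $(ab)\{(1{-}\chi)c_n\}\to0$, and therefore
\begin{equation}\label{loc}
\sum_z\chi(z^\circ)\,c_n(z)\,u_z\to v .
\end{equation}
As $v\neq0$ and the support of $\chi$ may be arbitrarily small, $y$ lies in the closure of $\{z^\circ:z\in X\}$. Thus the face $J=\overline\Omega\cap\{\ell_y=0\}$, which contains $\zeta$, meets $\overline X$. If $J$ is a point, or a segment with both endpoints in $\overline X$, we are done. Otherwise $J=J_j$ for infinitely many $j$. For these $j$, we use \eqref{loc} with $\chi=\chi_j$, and then \eqref{dom}, to obtain
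\begin{equation*}
\lambda_J(\zeta)\leq q_j(\zeta)=\lim_n\,(p_jb)\{c_n\}\leq2^{-j}(\theta\gamma)^{-1}.
\end{equation*}
Hence $\lambda_J(\zeta)=0$, that is, $\zeta=z_J\in\overline X$.\medskip

Finally we pass to a separable subspace. Since $ab\succeq\gamma$, there is $\xi\in H$ with $\langle u_z,\xi\rangle=1$ for all $z\in X$. The smallest reducing subspace $H_0$ of $T$ containing $\xi$ is separable. The projection of $u_z$ onto $H_0$ is nonzero and is annihilated by $\ell_{z^\circ}(T)$. By \eqref{null}, $X\subset W(T|_{H_0})\subset W(T)$, and the lemma is proved.\qed

\section{The Dini condition is sufficient (Proof of Theorem \ref{thm:1})}
By Theorem \ref{thm:3}, a realizable set is the union of its interior, of the sets $\overline{X_n}$, and of countably many points and intervals. So it is an $F_\sigma$ set.

For the converse, we prove that \emph{every Dini point has a neighbourhood in $\partial\Omega$ which is contained in a realizable subset of $\overline\Omega$}. Countably many of these neighbourhoods cover all the Dini points. Taking a direct sum, we can then conclude by Corollary \ref{cor:2}.\medskip

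After a similarity of the plane, the Dini point is $0$, the set $\Omega$ lies in the upper half-plane, and $\partial\Omega$ is near $0$ the graph of a function $f$ with $f''(0)=\frac12$. The supporting line of slope $t$ below $\Omega$ has the equation $q_t=0$, where
\begin{equation}\label{qt}
q_t(z)=g(t)-t\Re z+\Im z,\qquad g(t)=\max_{z\in\overline\Omega}\,(t\Re z-\Im z).
\end{equation}
Near $0$, $g$ is the Legendre transform of $f$, so that $g''=1/(f''\circ g')$. Thus $g(0)=g'(0)=0$, $g''(0)=2$, and $g''$ has a modulus of continuity satisfying \eqref{dini}. We use the usual notation for divided differences. The lines of slopes $s$ and $s'$ meet at
\begin{equation*}
\zeta_{s,s'}=g[s,s']+i\big(s\,g[s,s']-g(s)\big),
\end{equation*}
and $\zeta_{s,s}$ is the point of contact of the line of slope $s$. We have
\begin{equation}\label{factor}
q_t(\zeta_{s,s'})=(t-s)(t-s')\,g[s,s',t].
\end{equation}
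The factors $t-s$ play the role of the sine weights of \cite{bacr}. What remains after they are removed is controlled by the next lemma, proved in Subsection 3.1.

\begin{lemma}\label{lem:dini}
For $\tau>0$ small enough there is a continuous kernel $r_0\succeq0$ on $[-\tau,\tau]$, with $r_0(s,s)\leq\frac14$, such that for every $|t|\leq\tau$
\begin{equation*}
1-r_0\preceq g[\,\cdot\,,\cdot\,,t]\preceq1+r_0 .
\end{equation*}
\end{lemma}

Fix such a $\tau$, and let $0<\delta\leq\min(\tau,\frac14)$. On $[-\delta,\delta]$ we consider the kernels
\begin{equation*}
r(s,s')=r_0(s,s')+\frac{ss'}{\delta},\qquad b=\frac1{1-r},\qquad k[q](s,s')=q(\zeta_{s,s'})\,b(s,s').
\end{equation*}
By \eqref{factor}, Lemma \ref{lem:dini} and \eqref{geom}, we have for $|t|\leq\tau$
\begin{align*}
k[q_t]&\succeq(t-s)(t-s')(1-r)\,b=(t-s)(t-s')\succeq0,\\
k[q_0]&\preceq ss'(1+r)\,b\preceq2ss'\,b\preceq2\delta\,rb\preceq2\delta\,b .
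\end{align*}
As $q_0(z)=\Im z$, the cases $t=0,\pm\tau$ show that each $k[q]$ lies between two multiples of $b$. Let $H$ be spanned by vectors $u_s$ with $\langle u_s,u_{s'}\rangle=b(s,s')$. It is separable because $b$ is continuous. The relations $\langle q(T)u_s,u_{s'}\rangle=k[q](s,s')$ define a bounded operator $T$ on $H$. Its numerical range contains the arc $\{\zeta_{s,s}:|s|\leq\delta\}$ and is contained in
\begin{equation*}
Z_\delta=\{z\,:\Im z\leq2\delta,\ q_t(z)\geq0\hbox{ for }|t|\leq\tau\}.
\end{equation*}
The compact sets $Z_\delta$ decrease to $\{0\}$ as $\delta\to0$. Since $0$ lies on only one supporting line, all the supporting half-planes of $\Omega$ other than $\{q_t\geq0\}$, $|t|<\tau$, contain a fixed disk centered at $0$. Therefore $Z_\delta\subset\overline\Omega$ for small $\delta$, as required.

\subsection{Proof of Lemma \ref{lem:dini}.}
Put $\rho(t)=g(t)-t^2$, so that $g[s,s',t]=1+\rho[s,s',t]$. Let $\omega$ be a nondecreasing modulus of continuity of $\rho''$ near $0$ satisfying \eqref{dini}. Below, $c$ denotes constants independent of $\tau$.

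Let $P_v$ be the Taylor polynomial of degree two of $\rho$ at the point $v$. Fix $\phi\in C_c^\infty(-1,1)$ with integral $1$. For $\zeta=x+ih$ with $|\zeta|\leq2\tau$ and $h\neq0$, set
\begin{equation*}
\tilde\rho(\zeta)=\int P_v(\zeta)\,\phi_\zeta(v)\,dv,\qquad\phi_\zeta(v)=\frac1{|h|}\,\phi\Big(\frac{v-x}{|h|}\Big).
\end{equation*}
This is a continuous extension of $\rho$ to the disk, smooth off the real axis, and $|\tilde\rho|\leq c\,\tau^2\omega(4\tau)$. Taylor's formula gives $|P_v(\zeta)-P_x(\zeta)|\leq c\,h^2\omega(|h|)$ for $|v-x|\leq|h|$. Since $\int\bar\partial\phi_\zeta\,dv=0$ and $\int|\bar\partial\phi_\zeta|\,dv\leq c/|h|$, we get
\begin{equation*}
|\bar\partial\tilde\rho(\zeta)|=\Big|\int\big(P_v(\zeta)-P_x(\zeta)\big)\,\bar\partial\phi_\zeta(v)\,dv\Big|\leq c\,|h|\,\omega(|h|).
\end{equation*}
By the Cauchy--Pompeiu formula, $\rho(s)=\int(\zeta-s)^{-1}d\nu(\zeta)$ for $|s|\leq\tau$. Here $d\nu$ is the sum of $-\pi^{-1}\bar\partial\tilde\rho\,dx\,dh$ on the disk and of $(2\pi i)^{-1}\tilde\rho\,d\zeta$ on its boundary circle. For $|t|\leq\tau$ we have $|\zeta-t|\geq|h|$ on the disk and $|\zeta-t|\geq\tau$ on the circle. Hence
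\begin{equation*}
\frac{|d\nu(\zeta)|}{|\zeta-t|}\leq dm(\zeta):=c\,\omega(|h|)\,dx\,dh+c\,\tau\,\omega(4\tau)\,|d\zeta| ,
\end{equation*}
where the two terms are again carried by the disk and by the circle. The measure $m$ does not depend on $t$ and is invariant under complex conjugation. We define
\begin{equation*}
r_0(s,s')=\int\frac{dm(\zeta)}{(\zeta-s)(\bar\zeta-s')} .
\end{equation*}
From $\int_\R|\zeta-s|^{-2}dx=\pi/|h|$ and \eqref{dini}, this integral converges uniformly in $s,s'$. So $r_0$ is continuous, and
\begin{equation*}
r_0(s,s)\leq c\int_0^{2\tau}\frac{\omega(h)}h\,dh+c\,\omega(4\tau)\leq\frac14\quad\hbox{for small }\tau .
\end{equation*}
The same uniform convergence shows that the formula
\begin{equation*}
\rho[s,s',t]=\int\frac{d\nu(\zeta)}{(\zeta-s)(\zeta-s')(\zeta-t)},
\end{equation*}
which is clear for distinct points, also holds when some of them coincide. For a finitely supported function $d$, put $\Phi(\zeta)=\sum_sd(s)/(\zeta-s)$. Then
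\begin{equation*}
\big|\rho[\,\cdot\,,\cdot\,,t]\{d\}\big|\leq\int|\Phi(\zeta)|\,|\Phi(\bar\zeta)|\,dm\leq\int|\Phi|^2\,dm=r_0\{d\},
\end{equation*}
which is the assertion.\qed

\section{The Dini condition is optimal (Proof of Theorem \ref{thm:2})}
Let $\Sigma\subset[0,1]$ be the middle-third Cantor set. Its basic intervals of generation $n$ have length $3^{-n}$. In both examples $\Omega$ is compact, and its boundary contains regular points $z_s$, $s\in\Sigma$, with tangent lines $\lambda_s=0$. The affine functions $\lambda_s$ are nonnegative on $\Omega$ and depend continuously on $s$. We assume that $\Omega=W(T)$ with $H$ separable, and seek a contradiction.

For $\xi$ in a countable dense subset of the unit sphere, consider the set of those $s\in\Sigma$ for which some $u$ satisfies
\begin{equation*}
\|u\|\leq1,\qquad\lambda_s(T)u=0,\qquad\Re\langle u,\xi\rangle\geq0.99 .
\end{equation*}
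These sets are closed, by weak compactness, and they cover $\Sigma$. By Baire's theorem, one of them contains $\Sigma\cap I_0$ for some basic interval $I_0$. After normalization we obtain unit vectors $u_s$ with
\begin{equation}\label{baire}
\lambda_s(T)u_s=0,\qquad\Re\langle u_s,\xi\rangle\geq0.99,\qquad(s\in\Sigma\cap I_0).
\end{equation}
For $s\neq s'$ let $\zeta_{s,s'}$ be the intersection of the two tangent lines, and let $\zeta_{s,s}=z_s$. Then, for every affine $q$,
\begin{equation}\label{gram}
\langle q(T)u_s,u_{s'}\rangle=q(\zeta_{s,s'})\,\langle u_s,u_{s'}\rangle .
\end{equation}
Indeed, for $s\neq s'$ the function $q-q(\zeta_{s,s'})$ is a linear combination of $\lambda_s$ and $\lambda_{s'}$, and for $s=s'$ we use \eqref{null}.

\subsection{Proof of part (a).}
Fix $\psi\in C_c^\infty(-\frac16,\frac16)$ with $\psi(0)=1$. Denote by $t_I$ the center of a basic interval $I$, and set
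\begin{equation*}
g(t)=t^2-\varepsilon\sum_I\omega(|I|)\,|I|^2\,\psi\Big(\frac{t-t_I}{|I|}\Big).
\end{equation*}
The terms are supported in distinct gaps of $\Sigma$, so the series converges in $C^2$. We choose $\varepsilon>0$ so small that $g''\geq1$. The second derivative of the term of index $I$ has modulus of continuity at most $c\,\omega(|I|)\min(1,h/|I|)$, and this is at most $c\,\omega(h)$ by concavity. As the supports are disjoint, $g''$ has modulus $O(\omega)$.

The Legendre transform $f$ of $g$ satisfies $f''=1/(g''\circ f')$. Its graph therefore has positive curvature with modulus $O(\omega)$. Outside $[0,2]$ we have $f(x)=x^2/4$. We complete the graph over $[-1,3]$ smoothly to a closed convex curve of positive curvature, and let $\Omega$ be the compact set which it bounds. For $0\leq t\leq1$, the functions $q_t$ of \eqref{qt} define its tangent lines, and we take $\lambda_s=q_s$.

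On $\Sigma$ we have $g(s)=s^2$ and $g'(s)=2s$. Hence $\zeta_{s,s'}=s+s'+iss'$, and
\begin{equation}\label{dent}
q_{t_I}(\zeta_{s,s'})=(t_I-s)(t_I-s')-\varepsilon\,\omega(|I|)\,|I|^2 .
\end{equation}
Let $n_0$ be the generation of $I_0$, and fix $n_1>n_0$. Let $S$ be the set of left endpoints of the basic intervals of generation $n_1$ contained in $I_0$. For a basic interval $I\subset I_0$ of generation at most $n_1$, denote by $m_I$ the mean of $u_s$ over $S\cap I$.

Suppose that $I$ has generation less than $n_1$, with left and right children $I_-$ and $I_+$. We once more divide by the weights, and let $v$ be the mean of $u_s/|t_I-s|$ over $S\cap I$. Since $|t_I-s|\leq|I|/2$, \eqref{baire} gives $\|v\|\geq1/|I|$. By \eqref{gram} and \eqref{dent},
\begin{equation*}
0\leq\langle q_{t_I}(T)v,v\rangle=\big\|\tfrac12(m_{I_-}-m_{I_+})\big\|^2-\varepsilon\,\omega(|I|)\,|I|^2\,\|v\|^2 .
\end{equation*}
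The parallelogram identity now yields
\begin{equation*}
\tfrac12\big(\|m_{I_-}\|^2+\|m_{I_+}\|^2\big)\geq\|m_I\|^2+\varepsilon\,\omega(|I|).
\end{equation*}
We average over each generation and add these inequalities. As the $u_s$ are unit vectors, we get
\begin{equation*}
\varepsilon\sum_{n=n_0}^{n_1-1}\omega(3^{-n})\leq1\qquad\hbox{for every }n_1>n_0 .
\end{equation*}
This implies \eqref{dini}, a contradiction.

\subsection{Proof of part (b).}
Choose an even function $\psi\in C^\infty(\R)$, positive on $(-1,1)$ and zero elsewhere, whose mass is so close to $\pm1$ that
\begin{equation*}
\alpha:=\int_0^1(1-x)\psi(x)\,dx\leq\frac\beta2,\qquad\hbox{where }\ \beta:=\int_0^1x\,\psi(x)\,dx .
\end{equation*}
Let $f$ be a function on $\R$ with $f''=0$ on $\Sigma$, with
\begin{equation*}
f''(x)=e^{-1/d}\,\psi\Big(\frac{x-c}d\Big)\quad\hbox{on each gap }(c-d,c+d)\hbox{ of }\Sigma,
\end{equation*}
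and with $f''(x)=\exp(-1/{\rm dist}(x,[0,1]))$ outside $[0,1]$. Then $f$ is $C^\infty$ and strictly convex. We complete its graph over $[-1,2]$ to a strictly convex closed $C^\infty$ curve, which bounds $\Omega$. We take $z_s=s+if(s)$ and $\lambda_s(z)=\Im z-f(s)-f'(s)(\Re z-s)$.

Let $(c-d,c+d)$ be a gap contained in $I_0$, with endpoints $s$ and $s'$. Let $q(z)=\Im z-f(c)-f'(c)(\Re z-c)$, which is nonnegative on $\Omega$. Integrating $f''$ twice, we find
\begin{equation*}
q(z_s)=q(z_{s'})=e^{-1/d}d^2\alpha,\qquad q(\zeta_{s,s'})=-e^{-1/d}d^2\beta .
\end{equation*}
The Cauchy--Schwarz inequality for $q(T)\geq0$, together with \eqref{gram}, gives $|\langle u_s,u_{s'}\rangle|\leq\alpha/\beta\leq\frac12$. But by \eqref{baire} both vectors are within $\sqrt{0.02}$ of $\xi$, so that $\Re\langle u_s,u_{s'}\rangle\geq0.96$. This contradiction completes the proof of Theorem \ref{thm:2}.

\end{document}
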